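\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{url}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bmG}{\mathbf{G}}
\newcommand{\bmH}{\mathbf{H}}
\newcommand{\bmL}{\mathbf{L}}
\newcommand{\bmP}{\mathbf{P}}
\newcommand{\bmQ}{\mathbf{Q}}
\newcommand{\bmT}{\mathbf{T}}
\newcommand{\rmA}{\mathrm{A}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\rmY}{\mathrm{Y}}
\newcommand{\oP}{{}^{\circ}\mathrm{P}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\wtmu}{\widetilde{\mu}}
\newcommand{\ep}{\varepsilon}
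\newcommand{\bs}{\backslash}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\XBS}{\overline{\Gamma\backslash\mathrm{G}/\mathrm{K}}^{\mathrm{BS}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Equidistribution on the boundary via the Killing form]{A short proof of equidistribution of translates on the Borel--Serre boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an arithmetic lattice in a semisimple $\Q$-group $\bmG$, and let $\bmH$ be a connected $\Q$-subgroup without non-trivial $\Q$-characters. R.~Zhang proved that the translates of the associated measure $\mu_{\rmH}$ can accumulate only at homogeneous measures on the Borel--Serre compactification of $\Gamma\bs\rmG/\rmK$. We give a short proof of this theorem and of the accompanying non-divergence criterion. The problem is to show that the translates escape along a parabolic subgroup containing $\bmH$. For this we take a rational subspace $W$ of the Lie algebra with least covolume along the translate. By the Kleinbock--Margulis theorem, at most points of the translate all short lattice vectors lie both in $W$ and in its Killing-orthogonal $W^{\perp}$. The required containment follows from this orthogonality.
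\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bmG$ be a connected semisimple $\Q$-group, put $\rmG:=\bmG(\R)^{\circ}$, and fix an arithmetic lattice $\Gamma\subset\rmG\cap\bmG(\Q)$ and a maximal compact subgroup $\rmK$ of $\rmG$. If $\bmH\leq\bmG$ is a connected $\Q$-subgroup without non-trivial $\Q$-characters, the orbit $\Gamma\bs\Gamma\rmH$ of $\rmH:=\bmH(\R)^{\circ}$ carries an invariant probability measure $\mu_{\rmH}$. We write $\mu_{\rmH}g$ for its right translate by $g\in\rmG$, and $[\mu_{\rmH}g]$ for the image of this translate in $\Gamma\bs\rmG/\rmK$.

Eskin, Mozes and Shah \cite{EMS96} determined the limits of sequences $(\mu_{\rmH}g_n)$ that lose no mass. To follow the mass that does escape, one passes to a compactification. This was done by Daw, Gorodnik and Ullmo, with a contribution of Li \cite{DGU,DGUL}, for varying subgroups generated by real unipotents. Building on their work, Zhang \cite[Theorem 1.2]{Zha} treated an arbitrary fixed $\bmH$ in the Borel--Serre compactification $\XBS$.

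\begin{thm}[Zhang]\label{thmLimit}
Let $\bmH$ be a connected $\Q$-subgroup of $\bmG$ without non-trivial $\Q$-characters, and let $(g_n)$ be a sequence in $\rmG$. Then every weak-$*$ limit point of $([\mu_{\rmH}g_n])$ on $\XBS$ is homogeneous.
\end{thm}

Here \emph{homogeneous} means that the measure lives on one stratum and comes from a translate $\mu_{\rmL}p$ on the homogeneous space above that stratum; see Section \ref{secHomog}.

Zhang also obtained a non-divergence criterion \cite[Theorem 1.3]{Zha}, in which $\bmH$ may have $\Q$-characters. Let $\calO\subset\rmH$ be nonempty, open and bounded, and let $\mu_{\calO}$ be the image in $\Gamma\bs\rmG$ of a finite measure on $\calO$ equivalent to Haar measure. For a $\Q$-subgroup $\bmP$, let $v_{\bmP}$ be a primitive integral vector on the line $\wedge^{\dim\bmP}\Lie(\bmP)$.

\begin{thm}[Zhang]\label{thmCriterion}
Let $\bmH$ be any connected $\Q$-subgroup of $\bmG$. Given $\ep>0$ and $0<\delta<1$, there is a compact $C\subset\Gamma\bs\rmG$ with the following property. If $g\in\rmG$ and $\norm{\Ad(g^{-1})v_{\bmP}}\geq\ep$ for every $\Q$-parabolic subgroup $\bmP\supset\bmH$, then
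\[
\mu_{\calO}(Cg^{-1})>(1-\delta)\,\mu_{\calO}(\Gamma\bs\rmG).
\]
\end{thm}

(The introduction of \cite{Zha} has $\Ad(g)$ here. Right translation requires $\Ad(g^{-1})$, as in Section 3 of that paper.)

The purpose of this article is to give a simpler proof of both theorems. The proof in \cite{Zha}, the only earlier one we know, has three stages:
\begin{itemize}
\item[1.] a non-divergence criterion for the Levi factors of $\SL_N$, proved by induction on the dimension of a rational subspace;
\item[2.] the iterative construction of a parabolic subgroup in \cite{DGUL}, which rests on Li's inequality for root systems;
\item[3.] a descent from $\SL_N$ to $\bmG$, by geometric invariant theory and a comparison of the Siegel sets of the two groups.
\end{itemize}
We use none of these. Instead we choose a single point $h_ng_n$ on each translate, and show that the stratum approached by these points belongs to a parabolic subgroup containing the relevant conjugate of $\bmH$. The argument takes place in $\Lie(\rmG)$ and involves no induction. Besides textbook facts on algebraic and arithmetic groups, we quote two results, both also quoted in \cite{Zha}: the Kleinbock--Margulis estimate \cite{KM}, and the theorem of \cite{EMS96} on the non-divergent case.

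Several ingredients have antecedents.
\begin{itemize}
\item Testing $\bmH$ on finitely many rational points with a common denominator is taken from \cite[Section 4.2]{Zha}. The passage from Theorem \ref{thmMain} to Theorem \ref{thmLimit} follows the scheme of \cite{DGU}.
\item A subspace of least covolume is a Harder--Narasimhan type object. De Saxc\'e \cite{Sax} studies quantitative non-divergence through such filtrations, and Proposition \ref{propRelative} is a statement of that kind. Corollary \ref{coroTight} is the familiar principle of \cite{EMS97,KM}.
\item Producing a parabolic subgroup from slopes in the adjoint representation and the Killing form goes back to Atiyah--Bott \cite[\S10]{AB}; see \cite{Gra} for arithmetic groups.
\item For semisimple subgroups, \cite[Section 3]{ZZ} deduces information on short vectors from \cite{DGUL}. We argue in the opposite direction.
\end{itemize}

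\subsubsection*{Organization of the paper}
Section \ref{secPrelim} lists notation and standard facts. In Section \ref{secOutline} we state the main technical theorem and derive Theorems \ref{thmLimit} and \ref{thmCriterion} from it. Section \ref{secNondiv} applies the Kleinbock--Margulis estimate to a quotient lattice. Section \ref{secParabolic} finds the parabolic subgroup and finishes the proof.

\section{Preliminaries}\label{secPrelim}

General references for this section are \cite{Bor19,BJ,BS}.

\subsection{Notations}
Algebraic groups are written in boldface, and the corresponding Roman letter is the identity component of the group of real points. We fix the following:
\begin{itemize}
\item $\frakg:=\Lie(\rmG)$, its dimension $N$, and its Killing form $\kappa$;
\item a $\Gamma$-stable lattice $\frakg_{\Z}\subset\frakg$ consisting of rational vectors;
\item a $\rmK$-invariant Euclidean norm $\norm{\cdot}$ on $\frakg$.
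\end{itemize}
The exterior powers of $\frakg$ inherit integral structures and norms, and we write $gv$ for the adjoint action on all of them. For a rational subspace $W\subset\frakg$:
\begin{itemize}
\item $v_W$ is the wedge product of a basis of $W\cap\frakg_{\Z}$, with $v_{\{0\}}:=1$. It is a primitive integral vector, defined up to sign;
\item $W^{\perp}$ is the orthogonal of $W$ \emph{with respect to $\kappa$}. It is again rational.
\end{itemize}
A sequence of finite measures is \textbf{non-divergent} if for each $\delta>0$ there is a compact set whose complement has mass less than $\delta$ for all of them. By Mahler's criterion, the sets
\[
C_{\ep}:=\{\Gamma g \mid \norm{g^{-1}v}\geq\ep\text{ for all }v\in\frakg_{\Z}\setminus\{0\}\},\qquad \ep>0,
\]
are compact in $\Gamma\bs\rmG$.

\subsection{Parabolic subgroups}
Let $\bmP$ be a $\Q$-parabolic subgroup, possibly $\bmG$ itself. Let $\rmP=\rmU_{\bmP}\rmA_{\bmP}\rmM_{\bmP}$ be its rational Langlands decomposition relative to $\rmK$. Put
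\[
\oP:=\rmU_{\bmP}\rmM_{\bmP},\qquad \fraku_{\bmP}:=\Lie(\rmU_{\bmP}),\qquad \Gamma_{\rmP}:=\Gamma\cap\rmP.
\]
For $a_n\in\rmA_{\bmP}$, we write $a_n\to\infty$ if $\alpha(a_n)\to\infty$ for every root $\alpha$ of $\rmA_{\bmP}$ in $\fraku_{\bmP}$ (equivalently, for every simple one). When $\bmP=\bmG$, the group $\rmA_{\bmP}$ is trivial and the condition is empty. We use three standard facts.
\begin{itemize}
\item[(P1)] We have $\rmP=\oP\rtimes\rmA_{\bmP}$ and $\rmG=\oP\,\rmA_{\bmP}\rmK$. The group $\rmK\cap\rmP$ lies in $\oP$ and commutes with $\rmA_{\bmP}$. We denote the projection homomorphism by $a_{\bmP}:\rmP\to\rmA_{\bmP}$.
\item[(P2)] For a $\Q$-parabolic $\bmQ\supset\bmP$, the $\Q$-character $\chi_{\bmQ}(p):=\det(\Ad(p)|_{\Lie(\bmQ)})$ of $\bmP$ is trivial on $\oP$. As $\bmQ$ runs over the maximal proper $\Q$-parabolic subgroups containing $\bmP$, the functions $\log\chi_{\bmQ}$ form a system of linear coordinates on $\rmA_{\bmP}$.
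\item[(P3)] The group $\Gamma_{\rmP}$ is a lattice in $\oP$. Hence the injection of $\rmY_{\bmP}:=\Gamma_{\rmP}\bs\oP$ into $\Gamma\bs\rmG$ is proper \cite[Theorem 1.13]{Rag}, and we regard $\rmY_{\bmP}$ as a closed subset of $\Gamma\bs\rmG$.
\end{itemize}

\subsection{Borel--Serre compactification}
To form $\XBS$ one attaches a face $e(\bmP)=\oP/(\rmK\cap\rmP)$ to $e(\bmG)=\rmG/\rmK$ for each proper $\bmP$, and divides by $\Gamma$. So there is a natural continuous map $\pi_{\bmP}:\rmY_{\bmP}\to\XBS$, whose image is the stratum of $\bmP$. We need two properties.
\begin{itemize}
\item[(B1)] If $y_n\to y$ in $\rmY_{\bmP}$ and $a_n\to\infty$ in $\rmA_{\bmP}$, then $y_na_n\rmK\to\pi_{\bmP}(y)$.
\item[(B2)] Every sequence in $\rmG$ has a subsequence of the form $(\lambda_nb_na_nk_n)$ where, for one fixed $\bmP$, we have $\lambda_n\in\Gamma$, $(b_n)$ bounded in $\oP$, $a_n\to\infty$ in $\rmA_{\bmP}$, and $k_n\in\rmK$.
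\end{itemize}
Property (B1) is part of the definition of the topology. Property (B2) is the reduction theory behind the compactness of $\XBS$. Namely, finitely many Siegel sets of minimal $\Q$-parabolic subgroups cover $\Gamma\bs\rmG$. A subsequence stays, modulo $\Gamma$, in one of them, with each simple root either bounded or tending to infinity. The bounded roots define $\bmP$.

\subsection{Homogeneous measures}\label{secHomog}
A measure on $\XBS$ is \textbf{homogeneous} if it equals $(\pi_{\bmP})_*(\mu_{\rmL}p)$ for some $\Q$-parabolic $\bmP$, some $p\in\oP$, and some connected $\Q$-subgroup $\bmL$ without non-trivial $\Q$-characters such that $\rmL\subset\oP$.

\begin{thm}[{\cite[Theorem 1.7]{EMS96}}]\label{thmEMS}
Let $\bmH$ be as in Theorem \ref{thmLimit}. If a sequence of translates of $\mu_{\rmH}$ converges to a probability measure on $\Gamma\bs\rmG$, then the limit is $\mu_{\rmL}c$ for some $c\in\rmG$ and some connected $\Q$-subgroup $\bmL$ without non-trivial $\Q$-characters.
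\end{thm}

\section{Outline of the proof}\label{secOutline}

For the rest of the paper:
\begin{itemize}
\item $\bmH$ is a connected $\Q$-subgroup of $\bmG$, possibly with $\Q$-characters;
\item $m$ is a left Haar measure on $\rmH$;
\item $\wtmu$ is a finite measure on $\rmH$, absolutely continuous with respect to $m$;
\item $\mu$ is the image of $\wtmu$ in $\Gamma\bs\rmG$.
\end{itemize}
Both $\mu_{\calO}$ and $\mu_{\rmH}$ are of this form; for the latter, restrict Haar measure to a fundamental domain of $\Gamma\cap\rmH$. The main technical result is the following, which for $\mu=\mu_{\calO}$ is \cite[Theorem 3.1]{Zha}.

\begin{thm}\label{thmMain}
Let $(g_n)$ be a sequence in $\rmG$. Along a subsequence, there are a $\Q$-parabolic subgroup $\bmP$ and elements $\lambda_n\in\Gamma$ such that, on writing
\[
\lambda_n^{-1}g_n=p_na_nk_n\qquad(p_n\in\oP,\ a_n\in\rmA_{\bmP},\ k_n\in\rmK),
\]
the following hold:
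\begin{enumerate}
\item $\lambda_n^{-1}\bmH\lambda_n\subset\bmP$ for all $n$;
\item $a_n\to\infty$;
\item the images $\nu_n$ of $\wtmu$ under $h\mapsto\Gamma_{\rmP}\lambda_n^{-1}h\lambda_np_n$ are non-divergent in $\Gamma_{\rmP}\bs\rmP$.
\end{enumerate}
\end{thm}

We shall obtain $\bmP$ and $\lambda_n$ by applying (B2) to $(h_ng_n)$, for a bounded sequence $(h_n)$ in $\rmH$. The real task is to choose $h_n$ so that (1) holds, and Proposition \ref{propKey} does this. Parts (2) and (3) then follow quickly. First we derive the two theorems of the introduction. Note that the image of $\nu_n$ in $\Gamma\bs\rmG$ is the translate $\mu\lambda_np_n$.

\begin{proof}[Proof of Theorem \ref{thmLimit}]
We may assume that $[\mu_{\rmH}g_n]$ converges. Apply Theorem \ref{thmMain} with $\mu=\mu_{\rmH}$. Since $\bmH$ has no non-trivial $\Q$-characters, (1) and (P2) give $\lambda_n^{-1}\rmH\lambda_n\subset\oP$. So $\nu_n=\mu_{\rmH}\lambda_np_n$ is a measure on $\rmY_{\bmP}\subset\Gamma\bs\rmG$. By (3), we may assume that it converges to a probability measure $\nu$ on $\rmY_{\bmP}$.

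Theorem \ref{thmEMS} gives $\nu=\mu_{\rmL}c$. As $\Gamma c\in\rmY_{\bmP}$, we have $c=\gamma p$ with $\gamma\in\Gamma$ and $p\in\oP$. Replacing $\bmL$ by $\gamma^{-1}\bmL\gamma$, we get $\nu=\mu_{\rmL}p$, and hence $\rmL\subset\Gamma\,\oP$. The closed subgroup $\rmL\cap\oP$ thus has countable index in the connected group $\rmL$, so $\rmL\subset\oP$.

Finally, $[\mu_{\rmH}g_n]$ is the image of $\nu_n$ under $y\mapsto ya_n\rmK$. Let $f$ be continuous on $\XBS$. By (2) and (B1), the uniformly bounded functions $y\mapsto f(ya_n\rmK)$ converge to $f\circ\pi_{\bmP}$ uniformly on compact subsets of $\rmY_{\bmP}$. Together with (3) this gives
\[
\int f\,d[\mu_{\rmH}g_n]=\int f(ya_n\rmK)\,d\nu_n(y)\longrightarrow\int f\circ\pi_{\bmP}\,d\nu .
\]
So the limit is $(\pi_{\bmP})_*(\mu_{\rmL}p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCriterion}]
If the theorem fails, an exhaustion of $\Gamma\bs\rmG$ by compact sets yields elements $g_n$ that satisfy its hypothesis, such that no subsequence of $(\mu_{\calO}g_n)$ is non-divergent. Apply Theorem \ref{thmMain} with $\mu=\mu_{\calO}$. The group $\lambda_n\bmP\lambda_n^{-1}$ contains $\bmH$ and is represented by the primitive vector $\lambda_nv_{\bmP}$. Hence
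\[
\ep\leq\norm{g_n^{-1}\lambda_nv_{\bmP}}=\norm{a_n^{-1}p_n^{-1}v_{\bmP}}=\chi_{\bmP}(a_n)^{-1}\norm{v_{\bmP}}.
\]
If $\bmP\neq\bmG$, the right side tends to $0$ by (2). So $\bmP=\bmG$, and $\mu_{\calO}g_n=\nu_nk_n$ is non-divergent by (3). This is a contradiction.
\end{proof}

\section{Non-divergence in a quotient lattice}\label{secNondiv}

In this section $\Omega\subset\rmH$ is a compact set with nonempty interior, and $\norm{f}_{\Omega}:=\max_{\Omega}|f|$. Since $\rmH$ is connected, this is a norm on real analytic functions on $\rmH$. Constants may depend on $\Omega$.

\subsection{The Kleinbock--Margulis estimate}
A continuous function $f$ on an open subset of $\R^d$ is \textbf{$(C,\alpha)$-good} if, for every ball $B$ in that set and every $\ep>0$,
\[
\Leb\{x\in B\mid |f(x)|<\ep\}\leq C\,(\ep/\textstyle\sup_B|f|)^{\alpha}\Leb(B).
\]
For a discrete subgroup $\Delta\subset\R^k$, let $\norm{\Delta}_{\sup}$ be the sup-norm of the wedge product of a basis.

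\begin{thm}[{\cite[Proposition 3.4 and Theorem 5.2]{KM}}]\label{thmKM}\leavevmode
\begin{enumerate}
\item Let $\scrF$ be a finite-dimensional space of real analytic functions on a connected open subset of $\R^d$. Every point has a neighbourhood on which all members of $\scrF$ are $(C,\alpha)$-good, with common constants $C,\alpha>0$.
\item Let $B\subset\R^d$ be a ball, $3^kB$ its concentric dilate, $\phi:3^kB\to\GL_k(\R)$ a continuous map, and $0<\rho\leq1/k$. Suppose that for each nonzero primitive subgroup $\Delta\subset\Z^k$, the function $x\mapsto\norm{\phi(x)\Delta}_{\sup}$ is $(C,\alpha)$-good on $3^kB$ and has supremum at least $\rho$ on $B$. Then for $0<\ep\leq\rho$,
\[
\Leb\{x\in B\mid \norm{\phi(x)v}_{\sup}<\ep\text{ for some }v\in\Z^k\setminus\{0\}\}\leq C'(\ep/\rho)^{\alpha}\Leb(B),
\]
where $C'$ depends only on $C$, $d$ and $k$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Proposition 3.4]{KM} for a basis $1,f_1,\dots,f_r$ of $\R+\scrF$; the map $(f_1,\dots,f_r)$ is nondegenerate everywhere by analyticity. We transfer the theorem to $\rmH$ by charts.

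\begin{lem}\label{lemKM}
Let $\scrF$ be a finite-dimensional space of real analytic functions on $\rmH$, and let $k\geq1$ and $\rho,\delta>0$. There is $\ep>0$ with the following property. Let $(|\cdot|_h)_{h\in\rmH}$ be a continuous family of Euclidean norms on $\R^k$. Suppose that for every nonzero primitive $\Delta\subset\Z^k$, the squared covolume $F_{\Delta}(h)$ of $\Delta$ for $|\cdot|_h$ satisfies $F_{\Delta}\in\scrF$ and $\norm{F_{\Delta}}_{\Omega}\geq\rho$. Then
\[
m\{h\in\Omega\mid |v|_h<\ep\text{ for some }v\in\Z^k\setminus\{0\}\}<\delta.
\]
\end{lem}

\begin{proof}
If $\rmH$ is a point, take $\ep=\sqrt{\rho}$. Otherwise use Theorem \ref{thmKM}(1) to cover $\Omega$ by finitely many balls $B$ in analytic charts, such that all members of $\scrF$ are $(C,\alpha)$-good on $3^kB$. The norms $\sup_B|\cdot|$ and $\norm{\cdot}_{\Omega}$ on $\scrF$ are equivalent, so $\sup_BF_{\Delta}$ is bounded below uniformly.

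Let $\phi(h)$ be the positive square root of the Gram matrix of $|\cdot|_h$. Up to factors bounded in terms of $k$, the quantities $\norm{\phi(h)v}_{\sup}$ and $\norm{\phi(h)\Delta}_{\sup}$ equal $|v|_h$ and $F_{\Delta}(h)^{1/2}$. Square roots and bounded factors only change the constants $C$ and $\alpha$. So Theorem \ref{thmKM}(2) applies on each $B$, with constants independent of the family of norms. As $m$ has bounded density on each $B$, the lemma follows.
\end{proof}

\subsection{Subspaces of least covolume}
For $g\in\rmG$ and a rational subspace $W\subset\frakg$, define
\[
d_g(W):=\max_{h\in\Omega}\norm{(hg)^{-1}v_W}.
\]
For $R\geq1$, we say that $W$ is \textbf{$R$-minimal for $g$} if $d_g(W)\leq R\,d_g(V)$ for every rational subspace $V$, of any dimension from $0$ to $N$. A $1$-minimal subspace always exists, because the $v_V$ are integral and so only finitely many $V$ have $d_g(V)\leq d_g(\{0\})=1$. Put
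\[
E(g,W,\ep):=\{h\in\Omega\mid \norm{(hg)^{-1}v}<\ep\text{ for some }v\in\frakg_{\Z}\setminus W\}.
\]
The next proposition says that, for most $h$, an $R$-minimal subspace contains every lattice vector that is short at $hg$.

\begin{prop}\label{propRelative}
For all $R\geq1$ and $\delta>0$ there is $\ep>0$ such that $m(E(g,W,\ep))<\delta$ whenever $g\in\rmG$ and $W$ is $R$-minimal for $g$.
\end{prop}

\begin{proof}
Let $\scrF_l$ be the space of functions on $\rmH$ that are polynomials of degree at most $l$ in the matrix entries of $\Ad(h^{-1})$. A product of nonzero analytic functions on $\rmH$ is nonzero, and the unit sphere of $\scrF_{2N}$ is compact. So there is $c>0$ with
\begin{equation}\label{equaProduct}
\norm{f_1\cdots f_j}_{\Omega}\geq c\,\norm{f_1}_{\Omega}\cdots\norm{f_j}_{\Omega}\qquad(1\leq j\leq N,\ f_i\in\scrF_{2N}).
\end{equation}

Let $W$ be $R$-minimal for $g$. We may assume $W\neq\frakg$. For each rational subspace $V$ set
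\[
f_V(h):=\norm{(hg)^{-1}v_V}^2/d_g(W)^2.
\]
Then $f_V\in\scrF_{2N}$, $\norm{f_V}_{\Omega}\geq R^{-2}$, and $\norm{f_W}_{\Omega}=1$. Equip $\frakg/W$ with the rescaled quotient norms
\[
|v+W|_h:=f_W(h)^{1/2}\min_{w\in W}\norm{(hg)^{-1}(v+w)}.
\]
The image of $\frakg_{\Z}$ in $\frakg/W$ is a lattice, which we identify with $\Z^k$, $1\leq k\leq N$. A primitive subgroup $\Delta$ of rank $j\geq1$ is the image of $V\cap\frakg_{\Z}$ for a rational subspace $V\supset W$. Its squared covolume for the unscaled quotient norm is $f_V/f_W$, and the rescaling multiplies this by $f_W^{\,j}$. Hence, by \eqref{equaProduct},
\[
F_{\Delta}=f_Vf_W^{\,j-1}\in\scrF_{2N^2},\qquad\norm{F_{\Delta}}_{\Omega}\geq cR^{-2}.
\]
So Lemma \ref{lemKM} applies with $\scrF=\scrF_{2N^2}$ and $\rho=cR^{-2}$. Take the least of the numbers $\ep$ it provides for $k=1,\dots,N$; this does not depend on $g$ or $W$. For $h\in\Omega$ we have $|v+W|_h\leq\norm{(hg)^{-1}v}$, so $E(g,W,\ep)$ lies in the set estimated by the lemma.
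\end{proof}

The case $W=\{0\}$ shows that one bounded point on each translate prevents any loss of mass.

\begin{coro}\label{coroTight}
Let $g_n\in\rmG$. If $(\Gamma h_ng_n)$ is bounded in $\Gamma\bs\rmG$ for some bounded sequence $(h_n)$ in $\rmH$, then $(\mu g_n)$ is non-divergent.
\end{coro}

\begin{proof}
Given $\delta>0$, choose $\Omega$ to contain all $h_n$ and to satisfy $\wtmu(\rmH\setminus\Omega)<\delta/2$. Write $h_ng_n=\gamma_nb_n$ with $\gamma_n\in\Gamma$ and $(b_n)$ bounded. As $\gamma_n^{-1}v_V$ is a nonzero integral vector, $d_{g_n}(V)\geq\norm{b_n^{-1}\gamma_n^{-1}v_V}$ is bounded away from $0$, uniformly in $n$ and $V$. So there is $R$ such that $\{0\}$ is $R$-minimal for every $g_n$. By Proposition \ref{propRelative} and absolute continuity, there is $\ep>0$ with $\wtmu(E(g_n,\{0\},\ep))<\delta/2$ for all $n$. Thus $\mu g_n$ gives mass less than $\delta$ to the complement of $C_{\ep}$.
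\end{proof}

\section{Finding the parabolic subgroup}\label{secParabolic}

\subsection{Proof of the main theorem}
Fix a compact neighbourhood $\Omega_0$ of the identity in $\rmH$. The points $h_n$ are supplied by the following proposition, which we prove in Section \ref{secProofKey}.

\begin{prop}\label{propKey}
There is $\eta>0$ such that for every $g\in\rmG$, some $h\in\Omega_0$ has the following property. If $\bmP$ is a $\Q$-parabolic subgroup and $\fraku_{\bmP}$ is spanned by vectors $v\in\frakg_{\Z}$ with $\norm{(hg)^{-1}v}<\eta$, then $\bmH\subset\bmP$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $h_n\in\Omega_0$ be the point that Proposition \ref{propKey} attaches to $g_n$. By (B2), along a subsequence,
\[
h_ng_n=\lambda_nb_na_n'k_n'
\]
with $\lambda_n\in\Gamma$, $(b_n)$ bounded in $\oP$, $a_n'\to\infty$ in $\rmA_{\bmP}$, and $k_n'\in\rmK$.

(1) Let $v$ run over a basis of $\fraku_{\bmP}\cap\frakg_{\Z}$. The vectors $b_n^{-1}v$ stay in a bounded part of $\fraku_{\bmP}$, so
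\[
\norm{(h_ng_n)^{-1}\lambda_nv}=\norm{(a_n')^{-1}b_n^{-1}v}\longrightarrow0.
\]
The integral vectors $\lambda_nv$ span $\fraku_{\lambda_n\bmP\lambda_n^{-1}}$. By the choice of $h_n$, we get $\bmH\subset\lambda_n\bmP\lambda_n^{-1}$ for all large $n$. We discard the other indices.

(2) For $h\in\rmH$ put $c_n(h):=\lambda_n^{-1}h\lambda_n\in\rmP$. Each number $\chi_{\bmQ}(c_n(h))$ is a product of at most $N$ eigenvalues of $\Ad(h)$. So by (P2),
\begin{equation}\label{equaBounded}
\{a_{\bmP}(c_n(h))\mid h\in\Omega,\ n\geq1\}\text{ is bounded for every compact }\Omega\subset\rmH.
\end{equation}
Now write $\lambda_n^{-1}g_n=p_na_nk_n$. Then $c_n(h_n)p_na_nk_n=b_na_n'k_n'$. Thus $l_n:=k_n'k_n^{-1}$ lies in $\rmK\cap\rmP$, and (P1) gives
\begin{equation}\label{equaCompare}
c_n(h_n)p_n=b_nl_n\cdot a_n'a_n^{-1}.
\end{equation}
Applying $a_{\bmP}$, we find that $a_n'a_n^{-1}=a_{\bmP}(c_n(h_n))$, which is bounded by \eqref{equaBounded}. Hence $a_n\to\infty$.

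(3) The right side of \eqref{equaCompare} is now known to be bounded. So the points $\Gamma h_n\lambda_np_n=\Gamma c_n(h_n)p_n$ are bounded in $\Gamma\bs\rmG$. By Corollary \ref{coroTight}, the images $\mu\lambda_np_n$ of $\nu_n$ in $\Gamma\bs\rmG$ are non-divergent. By \eqref{equaBounded}, so are the images of $\nu_n$ in $\rmA_{\bmP}$ under $a_{\bmP}$. The map
\[
\Gamma_{\rmP}\bs\rmP\cong\rmY_{\bmP}\times\rmA_{\bmP}\longrightarrow(\Gamma\bs\rmG)\times\rmA_{\bmP},\qquad(y,a)\longmapsto(ya,a),
\]
is proper by (P3). Therefore $(\nu_n)$ is non-divergent.
\end{proof}

\subsection{Two facts about the Killing form}

\begin{lem}\label{lemDual}
There is $R_0\geq1$ such that $\norm{xv_{W^{\perp}}}\leq R_0\norm{xv_W}$ for all $x\in\rmG$ and all rational subspaces $W$. In particular, if $W$ is $1$-minimal for $g$, then $W^{\perp}$ is $R_0$-minimal for $g$.
\end{lem}

\begin{proof}
Extend $\kappa$ to exterior powers, and define the Hodge star $S:\wedge^j\frakg\to\wedge^{N-j}\frakg$ by $y\wedge Sz=\kappa(y,z)v_{\frakg}$. It is an isomorphism defined over $\Q$. It commutes with $\rmG$, since $\rmG$ preserves $\kappa$ and $v_{\frakg}$.

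Let $(e_i)$ be a basis of $\frakg$ whose first $j$ vectors span $W$, and let $(e_i')$ be the $\kappa$-dual basis. Letting $y$ run over wedge products of the $e_i'$ shows that $S(e_1\wedge\dots\wedge e_j)$ is proportional to $e_{j+1}'\wedge\dots\wedge e_N'$. So $Sv_W$ is proportional to $v_{W^{\perp}}$.

Multiply $S$ by a positive integer so that it maps integral vectors to integral vectors in every degree. As $v_{W^{\perp}}$ is primitive, $Sv_W$ is then a nonzero integer multiple of it. Hence $\norm{xv_{W^{\perp}}}\leq\norm{xSv_W}=\norm{Sxv_W}\leq\norm{S}\,\norm{xv_W}$.
\end{proof}

\begin{lem}\label{lemParabolic}
Let $\bmP$ be a $\Q$-parabolic subgroup and $\fraku:=\fraku_{\bmP}\otimes\CC$. If $x\in\bmG(\CC)$ satisfies $\kappa(x\fraku,\fraku)=0$, then $x\in\bmP(\CC)$.
\end{lem}

\begin{proof}
We work over $\CC$. Choose a maximal torus $\bmT\subset\bmP$ and a cocharacter $\tau$ of $\bmT$ defining $\bmP$. Thus $\fraku$ is the sum of the root spaces $\frakg_{\alpha}$ with $\langle\alpha,\tau\rangle>0$, and the centralizer of $\tau$ lies in $\bmP$. Hypothesis and conclusion depend only on $\bmP x\bmP$, so by the Bruhat decomposition we may assume that $x$ normalizes $\bmT$. Put $\tau':=x\tau x^{-1}$. Then $x\fraku$ is the sum of the $\frakg_{\alpha}$ with $\langle\alpha,\tau'\rangle>0$.

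Since $\kappa(\frakg_{\alpha},\frakg_{-\alpha})\neq0$, no root is positive on one of $\tau,\tau'$ and negative on the other. A closed Weyl chamber containing $\tau+\tau'$ therefore contains both $\tau$ and $\tau'$. A closed chamber meets each Weyl group orbit only once, so $\tau'=\tau$. Thus $x$ centralizes $\tau$ and lies in $\bmP$.
\end{proof}

\subsection{Proof of Proposition \ref{propKey}}\label{secProofKey}

\begin{proof}
The group $\bmH(\Q)$ is Zariski dense in the connected group $\bmH$ \cite[Corollary 18.3]{Bor91}, and so is its finite-index subgroup $\rmH\cap\bmH(\Q)$. We can therefore fix, independently of $g$:
\begin{itemize}
\item a finite set $\Xi\subset\rmH\cap\bmH(\Q)$ such that the complex linear span of $\Ad(\Xi)$ contains $\Ad(\bmH(\CC))$;
\item an integer $D\geq1$ with $D\,\xi\frakg_{\Z}\subset\frakg_{\Z}$ for all $\xi\in\Xi$;
\item the number $\ep$ given by Proposition \ref{propRelative} for
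\[
\Omega:=\Xi\,\Omega_0,\qquad R:=R_0,\qquad\delta:=m(\Omega_0)/(2|\Xi|).
\]
\end{itemize}
We show that $\eta:=\ep/D$ works.

Let $g\in\rmG$, and let $W$ be $1$-minimal for $g$. By Lemma \ref{lemDual}, both $W$ and $W^{\perp}$ are $R_0$-minimal. So the set
\[
E:=E(g,W,\ep)\cup E(g,W^{\perp},\ep)
\]
has measure less than $m(\Omega_0)/|\Xi|$, and its translates $\xi^{-1}E$, $\xi\in\Xi$, do not cover $\Omega_0$. Choose $h\in\Omega_0$ outside all of them. Then $\xi h\in\Omega\setminus E$ for every $\xi\in\Xi$.

Suppose that $v\in\frakg_{\Z}$ and $\norm{(hg)^{-1}v}<\eta$. For $\xi\in\Xi$, the vector $D\,\xi v$ is integral and
\[
\norm{(\xi hg)^{-1}(D\,\xi v)}=D\,\norm{(hg)^{-1}v}<\ep.
\]
As $\xi h\in\Omega\setminus E$, this forces $\xi v\in W\cap W^{\perp}$. By the choice of $\Xi$, it follows that $xv\in(W\cap W^{\perp})\otimes\CC$ for every $x\in\bmH(\CC)$.

Now let $\fraku_{\bmP}$ be spanned by such vectors $v$, and let $x\in\bmH(\CC)$. Both $\fraku_{\bmP}$ and $x\fraku_{\bmP}$ lie in $(W\cap W^{\perp})\otimes\CC$, on which $\kappa$ vanishes identically. By Lemma \ref{lemParabolic}, $x\in\bmP(\CC)$. Hence $\bmH\subset\bmP$.
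\end{proof}

\end{document}
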